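# A short proof of quasi-periodicity for the symmetric $n$-dimensional Veselova top

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fassò, García-Naranjo and Montaldi proved that the $n$-dimensional Veselova top is quasi-periodic, in the natural time, when its mass tensor has two distinct eigenvalues. Their proof uses singular reduction and Field's reconstruction theorem, and treats axisymmetric and cylindrical bodies separately. We give one short elementary proof for all these bodies and all their motions. It determines the exact dimension of each invariant torus. We also prove that almost every orbit is dense in its torus.

## 1. The system and the results

Let $n\ge 3$. Write $a\wedge b=ab^T-ba^T$. On skew matrices use the scalar product $\langle X,Y\rangle=\frac12\operatorname{tr}X^TY$, so that $\langle X,a\wedge b\rangle=-b\cdot Xa$.

A rigid body with positive definite mass tensor $J$ has attitude $g\in O(n)$, angular velocity $\Omega=g^{-1}\dot g$, angular momentum $M=J\Omega+\Omega J$ and energy $h=\frac12\langle M,\Omega\rangle$. Fix a unit vector $e$ in space and put $q=g^{-1}e$. The Veselova top [FK] is the system

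$$\Omega=q\wedge v\quad\text{with } v\perp q,\qquad\qquad (\dot M-[M,\Omega])\,q=0. \tag{1}$$

The first equation is the constraint. The second is d'Alembert's principle: the reaction $\dot M-[M,\Omega]$ is orthogonal to every admissible velocity $q\wedge w$.

Put $s=q\cdot Jq$ and

$$p=-Mq=(J+s)v-(q\cdot Jv)\,q. \tag{2}$$

Then $p\perp q$ and $p\cdot v=2h$, which is positive for $v\neq0$. So $v\mapsto p$ is a linear automorphism of $q^\perp$, and the phase space is

$$D=\{z=(g,p): g\in O(n),\ p\perp g^{-1}e\}.$$

Let $G_L$ be the group of orthogonal matrices fixing $e$, and $G_R$ the group of those commuting with $J$. The system is invariant under the action

$$(A,B)(g,p)=(AgB^{-1},Bp),\qquad (A,B)\in G_L\times G_R,$$

which sends $q$ to $Bq$. The flow descends to $D/G_L=T^*S^{n-1}=\{(q,p)\}$. A *relative equilibrium* is a motion contained in one orbit of $G_L\times G_R$. Points with $p=0$ are equilibria, so **from now on $p\ne0$**.

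Assume that $J$ has exactly two eigenvalues $J_1\neq J_2$, with eigenspaces $E_1,E_2$ of dimensions $r\le n-r$. The body is *axisymmetric* if $r=1$ and *cylindrical* if $r\geq2$. Write $x_i$ for the component of a vector $x$ in $E_i$, and put

$$V_i=\operatorname{span}(q_i,p_i),\qquad d_i=\dim V_i .$$

We call $(d_1,d_2)$ the *type* of the point.

**Theorem 1.**

**(a)** *The type is constant along each motion. Both $D$ and $T^*S^{n-1}$ are partitioned into embedded invariant tori, on each of which the flow is conjugate to a linear flow, with no change of time. Their dimensions are as follows.*

| type | motion | relative equilibrium? | dimension in $T^*S^{n-1}$ | dimension in $D$ |
|---|---|---|---|---|
| $(2,0)$, $(0,2)$ | steady rotation in the plane $V_1$ or $V_2$ | yes | 1 | 1 |
| $(1,1)$ | steady rotation in the plane $V_1\oplus V_2$ | no | 1 | 1 |
| $(1,2)$, $(2,1)$ | that of a 3-dimensional axisymmetric top | no | 2 | 2 |
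| $(2,2)$ | $s$ constant | yes | 2 | 3 |
| $(2,2)$ | $s$ not constant | no | 3 | 4 |

*The third row (if $r=1$) or the last row (if $r\ge2$) holds on an open dense set, and the tori foliate that set.*

**(b)** *Every motion has the form $g(t)=\operatorname{diag}(\bar g(t),\mathrm{Id})$ in suitable body and space frames. Here $\bar g$ is a motion of the top with mass tensor $\operatorname{diag}(J_1,J_2,J_2)$ if $r=1$, and $\operatorname{diag}(J_1,J_1,J_2,J_2)$ if $r\geq 2$.*

**(c)** *The relative equilibria in the table are $G_R$-Lyapunov stable in $T^*S^{n-1}$: motions that start close enough to the $G_R$-orbit of one remain in any prescribed neighbourhood of that orbit.*

A linear flow may be resonant. The second theorem shows that the generic dimensions cannot be lowered.

**Theorem 2.** *For almost every initial condition, the orbit is dense in its torus, both in $D$ and in $T^*S^{n-1}$.*

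## 2. Previous work and what is new

The case $n=3$ goes back to Veselova; see [VV]. Fedorov and Jovanović [FJ] proved quasi-periodicity after a change of time for a special family of inertia operators. For $n\geq4$, the physical members of that family are the axisymmetric bodies.

Theorem 1 is the main result of Fassò, García-Naranjo and Montaldi [FGM, Theorems 4.3, 4.4, 5.7 and 5.8]. For cylindrical bodies they prove the dimensions as upper bounds. They then give evidence for Theorem 2 from the frequencies of the relative equilibria.

Jovanović [J], and Gajić and Jovanović [GJ], later treated a ball with the same mass tensors rolling without slipping or twisting on a sphere. They obtained quasi-periodicity of the generic trajectories of the system reduced to $T^*S^{n-1}$. I know of no proof of the full Theorem 1, on $D$ and for all motions, other than that of [FGM].

**What is new** is the proof of Theorem 1, together with a complete proof of Theorem 2. The two proofs of Theorem 1 compare as follows.

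| In [FGM] | Here |
|---|---|
| Invert (2), compute the Hamiltonian, and derive reduced equations for each of the two kinds of body | Take two scalar products of (2) |
| Find two rings of invariants, two singular orbit spaces, and their twelve strata with isotropy groups | Not needed |
| Reduce to $n=3$ and $n=4$ by two fixed-point arguments | One linear differential equation |
| Apply Field's theorem on the strata | Work with an explicit product of at most three circles |
| Use a separate three-dimensional formula for $r=1$, where Field's bound is too large | One dimension count gives every row |

The idea that periodicity up to symmetry gives quasi-periodicity comes from [F], and was used in nonholonomic mechanics in [H] and [FGM]. Conservation of $gp$ is in [VV, FJ]. The space $V_1\oplus V_2$ appears in [FGM], as do equations (5) below, in other variables. Step 4 is the classical argument from the Liouville–Arnold theorem [A, §49].

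No result on the Veselova top is assumed. Besides basic facts on differential equations and linear algebra, the proof of Theorem 1 uses only that a compact connected abelian Lie group is a torus.

## 3. Proof of Theorem 1

Differentiating $q=g^{-1}e$ and $p=-Mq$ gives $\dot q=-\Omega q$ and $\dot p+\Omega p=-(\dot M-[M,\Omega])q$. So by (1),

$$\dot q=v,\qquad \dot p=-\Omega p=-2h\,q. \tag{3}$$

Hence the vector $gp$ and the number $P=|p|^2$ are constant. In particular, motions exist for all time. The energy is constant too, since $\dot h=\langle\dot M,\Omega\rangle=\langle[M,\Omega],\Omega\rangle=0$.

Fix a motion $z(t)$ with $z(0)=z$. Put

$$\sigma=J_1+J_2,\qquad \nu=\sqrt{2h/\sigma},\qquad T=\pi/\nu .$$

### Step 1. Three fixed subspaces of dimension at most two

Since $q\cdot Jv=\dot s/2$, the $E_i$-components of (2) and (3) are

$$(J_i+s)\,\dot q_i=p_i+\tfrac12\dot s\,q_i,\qquad \dot p_i=-2h\,q_i. \tag{4}$$

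For any fixed vector $y$, the pair $(y\cdot q_i,\ y\cdot p_i)$ therefore solves a homogeneous linear system. It vanishes either always or never. So $V_1$ and $V_2$ do not depend on $t$.

The fixed space $V=V_1\oplus V_2$ contains $q$, $p$ and $v=\dot q$. Thus $\Omega$ vanishes on $V^\perp$, and $g$ is constant on $V^\perp$. It follows that

$$W=\{e,\,gp\}^\perp\cap gV$$

does not depend on $t$ either. Its dimension is $d_1+d_2-2\le2$.

Regard an orthogonal map of a subspace as acting by the identity on the orthogonal complement. Then

$$\hat K=O(W)\times O(V_1)\times O(V_2)\subset G_L\times G_R$$

is a group of symmetries. The square of each of its elements lies in

$$K=SO(W)\times SO(V_1)\times SO(V_2).$$

Each factor of $K$ is a circle or a point, so $K$ is a torus.

### Step 2. A harmonic oscillator

Put $c=q\cdot Jp$ and $b=p\cdot Jp$. Take the scalar product of (2) with $Jq$ and with $p$. Since $J^2=\sigma J-J_1J_2$ and $q\cdot v=0$, we get

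$$c=q\cdot J^2v=\sigma\,q\cdot Jv,\qquad P=p\cdot Jv+2hs .$$

By (3), $\dot s=2q\cdot Jv$ and $\dot c=p\cdot Jv-2hs$. Therefore

$$\sigma\dot s=2c,\qquad \dot c=P-4hs,\qquad \dot b=-4hc. \tag{5}$$

So $\ddot s=-4\nu^2\big(s-\frac{P}{4h}\big)$, and $b+2h\sigma s$ is constant. Thus $s$, $c$ and $b$ are $T$-periodic. If $s$ is constant, so are $c$ and $b$.

### Step 3. The motion returns to its $K$-orbit

Because $J_1\ne J_2$, the numbers $x\cdot y$ and $x\cdot Jy$ determine $x_1\cdot y_1$ and $x_2\cdot y_2$. Hence $(s,c,b,P)$ determines the Gram matrix of each pair $(q_i,p_i)$.

By Step 2 these Gram matrices are the same at times $0$ and $T$. So some $B\in O(V_1)\times O(V_2)$ satisfies

$$q(T)=Bq(0),\qquad p(T)=Bp(0).$$

The matrix $A=g(T)Bg(0)^{-1}$ fixes $e$, $gp$ and every vector of $gV^\perp$, so $A\in O(W)$. Thus $z(T)=kz$ with $k=(A,B)\in\hat K$. Symmetries commute with the flow, so

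$$z(2T)=\kappa z,\qquad \kappa=k^2\in K. \tag{6}$$

### Step 4. The invariant torus

The flow and $K$ together define an action of the abelian group $\mathbb R\times K$ on $D$. By (6), the stabiliser $\Gamma$ of $z$ contains $(2T,\kappa^{-1})$. So $(\mathbb R\times K)/\Gamma$ is a compact connected abelian Lie group, that is, a torus.

This torus is embedded in $D$ as the orbit $\mathcal T$ of $z$. The flow on it is translation by a one-parameter subgroup, so it is linear in $t$. The spaces $V_1,V_2,W$, and hence the group $K$, are the same at all points of $\mathcal T$. So two such tori are equal or disjoint.

The same argument applies in $T^*S^{n-1}$, with $K_R=SO(V_1)\times SO(V_2)$ in place of $K$. This proves quasi-periodicity. It remains to read off the other assertions.

### Step 5. Dimensions

If $(A,B)\in K$ fixes $z$, then $B$ fixes all the $q_i$ and $p_i$. So $B=\mathrm{Id}$, and then $A=\mathrm{Id}$. Hence $\dim\mathcal T=\dim K+1$, unless $\dot z$ is tangent to $Kz$, in which case $\dim\mathcal T=\dim K$.

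If $\dot z$ is tangent to $Kz$, the motion stays in $Kz$ and is a relative equilibrium. Along any relative equilibrium, the invariant function $s$ is constant. Finally, if $s$ is constant, Step 3 works with any number in place of $T$, so the motion stays in $Kz$. These conditions are therefore equivalent, and

$$\dim\mathcal T=\#\{\text{planes among }V_1,V_2,W\}+\begin{cases}0&\text{if $s$ is constant,}\\ 1&\text{otherwise.}\end{cases}$$

In $T^*S^{n-1}$ the same count holds with $W$ omitted.

If some $d_i=0$, then $s$ is constant. If some $d_i=1$, then $s$ is not constant. Indeed, otherwise $q_i$ would have constant length on a fixed line, so $\dot q_i=0$, and (4) would give $p_i=0$ and then $q_i=0$. This gives all the dimensions in the table.

If $\dim V=2$, then $v=(2h/P)\,p$. So $\Omega=(2h/P)\,q\wedge p$, which is constant by (3). The motion is a steady rotation in $V$.

The conditions that the type be maximal and that $(c,P-4hs)\ne(0,0)$ define an open dense set. On it $V_1,V_2,W$ vary smoothly. So the tangent spaces of the tori vary smoothly and have constant dimension, and the tori form a foliation.

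### Parts (b) and (c)

Let $U\supset V$ be any $J$-invariant subspace. Then $g$ is constant on $U^\perp$, while $\Omega$ and $M$ vanish on $U^\perp$ and preserve $U$. So $g|_U:U\to gU$ solves (1) with mass tensor $J|_U$. Choosing $\dim(U\cap E_i)=\min(2,\dim E_i)$ gives (b). Choosing $U=V$ gives the description in the third row of the table, and completes (a).

For (c), consider the proper map $I=(s,c,b,P)$ on $T^*S^{n-1}$. By the Gram matrix argument of Step 3, its fibres are the $G_R$-orbits. So it suffices to keep $I$ close to its value at the relative equilibrium. By (5), $s$ oscillates with amplitude $R$, where

$$R^2=\Big(s-\frac P{4h}\Big)^2+\frac{c^2}{2h\sigma}.$$

Along a whole motion, $s,c,b,P$ vary by at most $2R$, $2\sigma\nu R$, $4h\sigma R$ and $0$ respectively. Since $R$ is continuous and vanishes at relative equilibria, (c) follows. ∎

## 4. Proof of Theorem 2

Suppose the powers of the element $\kappa$ in (6) are dense in $K$. Then the closure of the orbit contains $Kz$, so it is all of $\mathcal T$. The projected orbit is then dense in the projected torus. So it suffices to prove that $\kappa$ has dense powers for almost every $z$.

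We use two standard facts.

- *Kronecker's theorem.* An element of a torus with angles $\alpha_j$ has dense powers unless $\sum N_j\alpha_j\in2\pi\mathbb Z$ for some nonzero integer vector $N$.
- A real-analytic function on a connected manifold vanishes either identically or only on a set of measure zero.

### Cylindrical bodies

The open set $\mathcal U\subset D$ of points of type $(2,2)$ has full measure. On it, orient $V_i$ by $(q_i,p_i)$. This orients $gV$, and hence the complement $W$ of the ordered pair $(e,gp)$. The flow is analytic, so the three angles $\alpha_j:\mathcal U\to\mathbb R/2\pi\mathbb Z$ of $\kappa$ are analytic.

There are countably many vectors $N$. So it suffices to show that no relation with $N\neq0$ holds on a whole component of $\mathcal U$. We test this on relative equilibria, as [FGM] suggest.

*Each component contains, for every $s$ strictly between $J_1$ and $J_2$, a point with*

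$$q\cdot Jq=s,\qquad q_i\perp p_i,\qquad |p_i|^2=(J_i+s)|q_i|^2. \tag{7}$$

To reach one, first replace $p_i$ by $p_i-\lambda(p_i\cdot q_i)q_i/|q_i|^2$, with $\lambda$ running from $0$ to $1$. Then continuously rescale the four mutually orthogonal vectors $q_i,p_i$, keeping $|q|=1$. This path preserves $p\perp q$ and the type. It lifts to $D$ because $D\to T^*S^{n-1}$ is a fibre bundle.

At a point (7) we have $c=0$, so $p_i=(J_i+s)v_i$. Hence $2h=1$ and $P=2s$, and $s$ is constant by (5). By Step 5,

$$g(t)=\exp(t\xi)\,g\,\exp(-t\eta)$$

for some $(\xi,\eta)$ in the Lie algebra of $K$. Differentiating gives $v=\eta q$ and $g^{-1}\xi g=\eta+q\wedge v$. So $\eta$ rotates $V_i$ with angular speed

$$\omega_i=|v_i|/|q_i|=(J_i+s)^{-1/2}\qquad(i=1,2).$$

The angular speed $\omega_3$ of $\xi$ on $W$ satisfies

$$\omega_3^2=\|\eta+q\wedge v\|^2=\omega_1^2+\omega_2^2-|v|^2=\omega_1^2|q_2|^2+\omega_2^2|q_1|^2=2s\,\omega_1^2\omega_2^2 .$$

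These speeds agree with [FGM, Proposition 5.9]. The angles of $\kappa$ are $\pm2T\omega_j=\pm2\pi\sqrt\sigma\,\omega_j$.

Suppose a relation holds on a whole component. Then for one choice of signs and one integer $N_0$,

$$\sqrt\sigma\,(\pm N_1\omega_1\pm N_2\omega_2\pm N_3\omega_3)=N_0$$

for uncountably many $s$. By analyticity this holds for all $s>0$.

As $s\downarrow0$, only $\omega_3$ has unbounded derivative, so $N_3=0$. The identity then extends to $s>-\min(J_1,J_2)$. At that endpoint exactly one of $\omega_1,\omega_2$ is unbounded, so its coefficient is zero. The other function is not constant, so its coefficient is zero as well. Thus $N=0$, as required.

### Axisymmetric bodies

Almost every point has type $(1,2)$, and then $K=SO(V_2)$. Regard $x=q_1$ and $p_1$ as scalars. Then $s=J_2+(J_1-J_2)x^2$, and (4) gives $p_1=\sigma\dot x$ and $\ddot x=-\nu^2x$. After a shift of time,

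$$x=a\cos\nu t,\qquad a^2=q_1^2+\frac{p_1^2}{2h\sigma}.$$

Here $0<a<1$, because $d_1=1$ and $q_2$ never vanishes.

Let $\theta$ be the polar angle of $q_2$ in $V_2$. Since $|q_2|^2=1-x^2$,

$$2h=\sum_i(J_i+s)|v_i|^2=\frac{\sigma\dot x^2}{1-x^2}+(J_2+s)(1-x^2)\,\dot\theta^2 .$$

Substituting $\sigma\dot x^2=2h(a^2-x^2)$ gives $(J_2+s)(1-x^2)^2\dot\theta^2=2h(1-a^2)$. So, up to sign, $\kappa$ is the rotation through

$$\Theta(a)=\int_0^{2\pi}\frac{\sqrt{1-a^2}}{1-a^2\cos^2u}\;\sqrt{\frac{\sigma}{2J_2+(J_1-J_2)a^2\cos^2u}}\;du .$$

As $a\to0$, $\Theta$ tends to $2\pi\sqrt{\sigma/(2J_2)}\ne2\pi$. The first factor of the integrand has integral $2\pi$, and as $a\to1$ it concentrates where $\cos^2u=1$. So $\Theta\to2\pi$ as $a\to1$.

Thus $\Theta$ is analytic and not constant on $(0,1)$, and $\Theta/2\pi$ is rational for only countably many $a$. Each level set of $a$ has measure zero, because $a^2$ is a nonconstant analytic function on the connected manifold $T^*S^{n-1}\setminus\{p=0\}$. So $\kappa$ is an irrational rotation for almost every initial condition. ∎
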